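\documentclass{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ta}{\widetilde{\alpha}}
\DeclareMathOperator{\ct}{ct}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\spn}{span}

\begin{document}
\title[Singular polynomials and poles]{Singular polynomials for the groups $G(r,1,N)$ and the poles of nonsymmetric Jack polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dunkl constructed the singular polynomials of the symmetric groups by showing that certain nonsymmetric Jack polynomials have no pole at a singular value of the parameter. We find the exact order of the pole of every nonsymmetric Jack polynomial in any number of variables. The answer involves the largest number of disjoint cycles in a directed graph. We then determine, for the groups $G(r,1,N)$ and all parameters, including types $B_N$ and $D_N$, exactly which nonsymmetric Jack polynomials are singular. All singular polynomials are expressed through the solutions of a linear system attached to the same graph. The isotypes that occur are found explicitly when each component is a single row, and without restriction on the isotype when the parameters are separated. In contrast to type $A$, singular polynomials need not be Jack polynomials, and their multiplicities are unbounded.
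\end{abstract}
\maketitle

\section{Introduction}

We study the polynomials annihilated by all Dunkl operators of the group $W=G(r,1,N)$ of $N\times N$ monomial matrices whose nonzero entries are powers of $\nu=e^{2\pi\sqrt{-1}/r}$. Let $\N=\{1,2,\ldots\}$ and $\N_0=\N\cup\{0\}$. For a composition $\alpha\in\N_0^N$ put $x^\alpha=\prod_i x_i^{\alpha_i}$ and $|\alpha|=\sum_i\alpha_i$. Transpositions are written $(i,j)$, and $s_i=(i,i+1)$. Let $s_{ij}^{(l)}$ be the substitution $x_i\mapsto\nu^lx_j$, $x_j\mapsto\nu^{-l}x_i$, and let $\pi_{i,c}$ be the projection onto the span of the $x^\alpha$ with $\alpha_i\equiv c\bmod r$.

\begin{definition}
For parameters $\kappa,\omega_1,\ldots,\omega_{r-1}$, and $\omega_0=0$, the Dunkl operators of $W$ (see \cite{DO}) are
\[
\nabla_if=\frac{\partial f}{\partial x_i}+\kappa\sum_{j\neq i}\sum_{l=0}^{r-1}\frac{f-s_{ij}^{(l)}f}{x_i-\nu^lx_j}+\sum_{c=1}^{r-1}(r\omega_c-c)\frac{\pi_{i,c}f}{x_i}.
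\]
A polynomial $f$ is singular if $\nabla_if=0$ for $1\le i\le N$. For $r=1$ we write $\D_i$ for $\nabla_i$.
\end{definition}

The $\omega_c$ are arbitrary complex numbers, and $\kappa$ is an indeterminate which will be specialized to a number $\kappa_0\neq0$. (For $\kappa_0=0$ the variables separate.) Type $B_N$ with parameters $\kappa_0,\kappa_1$ is the case $r=2$, $\omega_1=\kappa_1+\frac12$, and type $D_N$ is the case $\kappa_1=0$.

The parameters for which nonconstant singular polynomials exist were found in \cite{DJO} and \cite{DO}. Let $r=1$ and $\kappa_0=-\frac mn$ with $m,n\in\N$ coprime. Call a partition \textit{admissible} if it has one row or has the form $(dn-1,(n-1)^j,\rho)$ with $d\ge1$, $j\ge0$ and $1\le\rho\le n-1$. Dunkl \cite{D1} constructed a singular nonsymmetric Jack polynomial of each admissible isotype. He proved in \cite{D2} that these isotypes occur once and that no others occur. A Macdonald analogue of the construction is in \cite{CD}.

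Less is known for $r>1$. The dihedral groups are treated in \cite{DJO} and the groups $G(r,1,2)$ in \cite{Gu}. Singular polynomials in the reflection representation and related $N$-dimensional isotypes are given in \cite{CE} and \cite{FS}. Jack polynomials were applied to the submodules of the polynomial representation in \cite{DO} and \cite{G}, and general necessary conditions were obtained in \cite{GGJL}. The obstacle to a wider use of Jack polynomials is that their poles depend on the number of variables. Knop and Sahi \cite{KS} found a denominator which is exact for large $N$. For fixed $N$ there are sufficient conditions for the absence of a pole, in terms of critical pairs \cite{D1}, \cite{D3} or of difference conditions \cite{FJMM}, \cite{Ka}. We replace these by an exact formula.

The remainder of this introduction sets up the Jack polynomials and the graphs, and states the results. Section 2 describes the linear combinations of Jack polynomials that have no pole. Section 3 computes the orders of the poles. The singular polynomials are constructed in Section 4, and their isotypes are studied in Section 5. Section 6 has examples and says what remains open.

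The commuting operators
\[
\U_i=x_i\D_i+1+\kappa\sum_{j>i}(i,j),\qquad 1\le i\le N,
\]
satisfy $s_i\U_{i+1}s_i=\U_i-\kappa s_i$. For $\alpha\in\N_0^N$ put
\[
\ta_i=\alpha_i-\frac iN,\qquad T_\alpha(i)=\#\{j:\ta_j<\ta_i\},\qquad \xi_i(\alpha)=\alpha_i+1+\kappa T_\alpha(i).
\]
For distinct compositions of the same degree write $\alpha\vartriangleright\alpha'$ if the decreasing rearrangement of $\alpha$ strictly dominates that of $\alpha'$, or if the rearrangements agree and $\alpha$ dominates $\alpha'$. Then $\U_ix^\alpha$ equals $\xi_i(\alpha)x^\alpha$ plus $\vartriangleright$-lower terms. The nonsymmetric Jack polynomial $\zeta_\alpha$ (denoted $\zeta_\alpha^x$ in \cite{D1}) is $x^\alpha$ plus lower terms, has coefficients in $\mathbb{Q}(\kappa)$, and satisfies $\U_i\zeta_\alpha=\xi_i(\alpha)\zeta_\alpha$ for all $i$.

We use the following recurrences (\cite{KS}, \cite[Ch.~8]{DX}, \cite[Section 2]{D1}). If $\alpha_i=\alpha_{i+1}$ then $s_i\zeta_\alpha=\zeta_\alpha$. If $\alpha_i>\alpha_{i+1}$ and $\theta=\kappa/(\xi_i(\alpha)-\xi_{i+1}(\alpha))$ then
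\begin{equation}\label{srec}
s_i\zeta_\alpha=\theta\zeta_\alpha+(1-\theta^2)\zeta_{s_i\alpha},\qquad s_i\zeta_{s_i\alpha}=\zeta_\alpha-\theta\zeta_{s_i\alpha}.
\end{equation}
Also $\Phi\zeta_\alpha=\zeta_{\Phi\alpha}$, where $\Phi f=x_Nf(x_N,x_1,\ldots,x_{N-1})$ and $\Phi\alpha=(\alpha_2,\ldots,\alpha_N,\alpha_1+1)$.

\begin{definition}
For $\eta\in\C^N$ let $G=G(\eta)$ be the directed graph on the vertices $1,\ldots,N$ and a root $*$, with the following edges and partial order:
\begin{align*}
*\to j&\quad\text{if }\eta_j\in\N,\\
i\to j&\quad\text{if }\eta_j-\eta_i-\kappa_0\in\N,\text{ or if }\eta_j-\eta_i-\kappa_0=0\text{ and }j<i,\\
i\prec j&\quad\text{if }\eta_j-\eta_i\in\N,\text{ or if }\eta_j=\eta_i\text{ and }j<i.
\end{align*}
A path is a bijection $T:\{1,\ldots,N\}\to\{0,\ldots,N-1\}$, extended by $T(*)=-1$, such that $i\to j$ whenever $T(j)=T(i)+1$; these edges are said to lie on $T$. An edge $i\to j$ with $T(j)\le T(i)$ is a back edge of $T$. Put
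\begin{align*}
a(T)&=\#\{\text{back edges of }T\}-\#\{(i,j):i\prec j,\ T(j)<T(i)\},\\
q(G)&=\text{the largest number of vertex-disjoint directed cycles in }G,
\end{align*}
where a loop counts as a cycle. The path $T$ is regular if $a(T)=q(G)$.
\end{definition}

Thus our paths visit every vertex. The map $\alpha\mapsto T_\alpha$ is a bijection from the compositions with $\xi(\alpha)|_{\kappa_0}=\eta$ onto the paths of $G(\eta)$. Indeed, put $\alpha_i=\eta_i-1-\kappa_0T(i)$. Then $T$ is a path exactly when $\alpha\in\N_0^N$ and $\ta_i$ increases with $T(i)$.

The irreducible $W$-modules are labeled by $r$-tuples of partitions $\lambda=(\lambda^0,\ldots,\lambda^{r-1})$ with $N$ nodes in all. Let $\beta\in\N_0^N$ be weakly decreasing with $|\lambda^c|$ entries equal to $c$, let $S_\beta\subset S_N$ be its stabilizer, and let $y_i=x_i^r$. An irreducible module of polynomials has \textit{isotype} $\lambda$ if it meets $x^\beta\C[y]$ in the $S_\beta$-module labeled by the $\lambda^c$. A \textit{tableau} $t$ numbers the nodes of each $\lambda^c$ by the indices $i$ with $\beta_i=c$, decreasing along rows and down columns. For a node $b\in\lambda^c$ of content $\ct(b)$ (column minus row) put
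\begin{equation}\label{eta}
\eta_{t(b)}=1-\omega_c+\kappa_0\ct(b).
\end{equation}
Two nodes of $\lambda^c$ whose contents differ by at most $1$ are numbered in the same order by all tableaux. Hence $G(\eta)$, as an ordered graph on the nodes of $\lambda$, does not depend on $t$. We denote it by $G(\lambda)$.

From each node there is an edge $h$ to its right neighbor, if it has one; we call this a \textit{row edge}. The pair $v$ leading from a node to the node directly over it is never an edge; we call it a \textit{column pair}. Write $G-h$ and $G+v$ for the graphs obtained from $G=G(\lambda)$ by deleting $h$ and by adding $v$. Say $\lambda$ is \textit{saturated} if $q(G+v)>q(G)$ for every column pair $v$.

The main results are these.
\begin{itemize}
\item For every $\alpha\in\N_0^N$ the order of the pole of $\zeta_\alpha$ at $\kappa_0$ is $a(T_\alpha)-q(G)$, where $G=G(\xi(\alpha)|_{\kappa_0})$ (Theorem \ref{pole}).
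\item For every $\lambda$ the singular polynomials of isotype $\lambda$ are explicit limits of combinations of the $\zeta_\alpha$, parametrized by the solutions of a linear system which depends only on $G(\lambda)$, its row edges and its column pairs (Theorem \ref{all}).
\item The polynomial $x^\beta\zeta_\alpha(y)$ is defined and singular at $\kappa_0$ if and only if $\xi(\alpha)|_{\kappa_0}$ has the form \eqref{eta} with $\lambda$ saturated, $T_\alpha$ is regular, and $q(G-h)=q(G)$ for each row edge $h$ not on $T_\alpha$ (Theorem \ref{jack}). The case $r=1$ contains the main theorem of \cite{D1}.
\item A saturated isotype, in particular one whose components have at most one row, occurs if and only if some path increases along every row (Theorem \ref{sat}).
\item For each $\kappa_0=-\frac mn$, and $\omega$ outside finitely many hyperplanes, there is an explicit list of all singular polynomials (Theorem \ref{sep}).
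\end{itemize}

For example, let $\kappa_0=-\frac12$. For $\alpha=(1,1,0)$ we have $a=q=1$, so there is no pole. For $\alpha=(1,1,0,0)$ we have $a=3$ and $q=2$, so there is a simple pole.

\section{Interpolation formulae}

Let $R$ be the ring of rational functions of $\kappa$ with no pole at $\kappa_0$, and let $\eps=\kappa-\kappa_0$. This section identifies $R[x]$ in terms of the basis $\{\zeta_\alpha\}$. The method is the dehomogenization map from the theory of interpolation polynomials of Knop \cite{Kn} and Sahi \cite{Sa} (see also \cite{NSS}); we prove what is needed. The following is a hook-length product:
\[
w_\alpha=\prod_{j=1}^N\prod_{p=1}^{\alpha_j}\bigl(p+\kappa\,\ell(j,p)\bigr),\qquad \ell(j,p)=\#\{l:\ta_j-p<\ta_l<\ta_j\}.
\]
For $f=\sum_\alpha c_\alpha\zeta_\alpha$ put $\widehat f(\alpha)=c_\alpha w_\alpha$.

\begin{lemma}\label{hat}
For every $\alpha$, with $\theta=\kappa/(\xi_i(\alpha)-\xi_{i+1}(\alpha))$,
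\[
\widehat{s_if}(\alpha)=\theta\widehat f(\alpha)+(1-\theta)\widehat f(s_i\alpha),\qquad
\widehat{\Phi f}(\Phi\alpha)=\xi_1(\alpha)\widehat f(\alpha).
\]
\end{lemma}

\begin{proof}
Passing from $\alpha$ to $\Phi\alpha$ permutes the $\ta_j$ and adds $1/N$ to each. The factors of $w_\alpha$ are kept and one new factor $\alpha_1+1+\kappa T_\alpha(1)$ appears. So $w_{\Phi\alpha}=\xi_1(\alpha)w_\alpha$, which gives the second formula.

Suppose $\alpha_i>\alpha_{i+1}$. Passing to $s_i\alpha$ changes only the factor with $j=i$ and $p=\alpha_i-\alpha_{i+1}$, from $\xi_i(\alpha)-\xi_{i+1}(\alpha)-\kappa$ to $\xi_i(\alpha)-\xi_{i+1}(\alpha)$. So $w_\alpha=(1-\theta)w_{s_i\alpha}$, and \eqref{srec} gives the first formula at both $\alpha$ and $s_i\alpha$. If $\alpha_i=\alpha_{i+1}$ then $\theta=1$ and the formula is clear.
\end{proof}

\begin{proposition}\label{interp}
A polynomial $f$, homogeneous of degree $k$ over $\C(\kappa)$, lies in $R[x]$ if and only if there is $F\in R[z_1,\ldots,z_N]$ with $\widehat f(\alpha)=F(\xi(\alpha))$ for all $|\alpha|=k$.
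\end{proposition}

\begin{proof}
Say $F$ represents $f$ if this equation holds and also $F(\xi(\alpha))=0$ for $|\alpha|<k$. In that case $s_if$ and $\Phi f$ are represented by
\[
s_iF+\kappa\frac{F-s_iF}{z_i-z_{i+1}}\qquad\text{and}\qquad(z_N-1)F(z_N-1,z_1,\ldots,z_{N-1}).
\]
This follows from Lemma \ref{hat} and three facts: $\xi(s_i\alpha)=s_i\xi(\alpha)$ when $\alpha_i\ne\alpha_{i+1}$; $\xi(\Phi\alpha)=(\xi_2(\alpha),\ldots,\xi_N(\alpha),\xi_1(\alpha)+1)$; and $\xi_N(\alpha)=1$ when $\alpha_N=0$. On terms of highest degree the two displayed operations agree with $s_i$ and $\Phi$. Every monomial is obtained from $1$ by applying $\Phi$ and the $s_i$. Therefore $x^\alpha$ is represented by some $F_\alpha\in R[z]$ which equals $z^\alpha$ plus terms of lower degree. This proves necessity, and shows that the $F_\alpha$ form a basis of $R[z]$.

Conversely let $F$ be given. The polynomial $E=\sum_iz_i-N-\kappa\binom N2$ has the value $|\alpha|$ at $\xi(\alpha)$. After multiplying $F$ by $\binom Ek$ we may assume that $F$ represents $f$. Write $F=\sum c_\alpha F_\alpha$ with $c_\alpha\in R$ and put $f_j=\sum_{|\alpha|=j}c_\alpha x^\alpha$. Evaluating at the $\xi(\alpha)$ with $|\alpha|=0,1,\ldots,k$ in turn gives $f_0=\cdots=f_{k-1}=0$ and $f_k=f$.
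\end{proof}

Fix $\eta$ and $G=G(\eta)$. For $T=T_\alpha$ write $\zeta_T=\zeta_\alpha$ and $w_T=w_\alpha$.

\begin{definition}
Let $P_k(G)$ be the space of complex functions on the paths of $G$ that are polynomials of degree at most $k$ in $T(1),\ldots,T(N)$. Let $A(G)$ be the graded ring with components $A_k(G)=P_k(G)/P_{k-1}(G)$. Let $z_i\in A_1(G)$ be the class of $T\mapsto T(i)$, and let $\delta_T$ be the indicator function of the path $T$.
\end{definition}

\begin{proposition}\label{model}
The sum $\sum_Tc_T\zeta_T$ lies in $R[x]$ if and only if the function $T\mapsto c_Tw_T$ lies in $\mathcal O=\sum_k\eps^kR\,P_k(G)$. The formula
\begin{equation}\label{limit}
g_\varphi=\lim_{\kappa\to\kappa_0}\eps^k\sum_T\frac{\varphi(T)}{w_T}\zeta_T\qquad(\varphi\in P_k(G))
\end{equation}
defines an isomorphism of $A(G)$ onto the generalized eigenspace of the $\U_i$ at $\kappa_0$ for the eigenvalues $\eta_i$. Under it $\U_i-\eta_i$ is multiplication by $z_i$.
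\end{proposition}

\begin{proof}
The compositions in question have $\xi(\alpha)=\eta+\eps T_\alpha$ and a common degree. So $\mathcal O$ is the set of restrictions of $R[z]$ to these points. The other points $\xi(\alpha')$ of that degree differ from $\eta$ modulo $\eps$. By the Chinese remainder theorem some element of $R[z]$ is $1$ on the first set and $0$ on the second. Proposition \ref{interp} now gives the first claim. It also shows that $R[x]$ is the direct sum, over all $\eta$, of the corresponding modules $\mathcal O$, on which $\U_i$ is multiplication by $\eta_i+\eps T(i)$. Reduce modulo $\eps$, and note that $\mathcal O/\eps\mathcal O=A(G)$ and that the $z_i$ are nilpotent.
\end{proof}

\section{The order of the poles}

By Proposition \ref{model} we need the order of vanishing of $w_T$ and the least $k$ with $\delta_T\in P_k(G)$. Assume that $G$ has a path. The definitions show that the successors of any vertex are totally ordered by $\prec$, and that
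\begin{equation}\label{mono}
i'\preceq i,\quad i\to j,\quad j\preceq j'\quad\text{imply}\quad i'\to j',
\end{equation}
where $i'=i=*$ is allowed. Put
\[
e(G)=\#\{\text{edges of }G\}-N-\#\{(i,j):i\prec j\},\qquad D(G)=e(G)-q(G).
\]
We abbreviate $D=D(G)$ and $q=q(G)$.

For a path $T$ let $i_s=T^{-1}(s)$, so $i_{-1}=*$. A \textit{pass} of $T$ is a pair $(j,s)$ with $0\le s\le N$ such that $i_{s-1}\to j$, and either $s=N$ or $j\prec i_s$. It is \textit{early} if $s<T(j)$ and \textit{late} if $s>T(j)$. Let $d(T)$ be the number of early passes.

\begin{lemma}\label{pass}
For each path $T$: (i) the number of late passes is $a(T)$, and $a(T)+d(T)=e(G)$; (ii) $w_T$ vanishes to order $d(T)$ at $\kappa_0$; (iii) $a(T)\ge q$, that is, $d(T)\le D$.
\end{lemma}

\begin{proof}
(i) For $s<N$ the successors of $i_{s-1}$ are $i_s$, all $j\succ i_s$, and the $j$ for which $(j,s)$ is a pass. Summing over $s$ shows that there are $a(T)$ late passes and that
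\begin{equation}\label{dT}
d(T)=\#\{i\to j:T(j)>T(i)+1\}-\#\{i\prec j:T(j)>T(i)\}.
\end{equation}
Adding the two counts gives $e(G)$.

(ii) Let $T=T_\alpha$ and $0\le s<T(j)$, and put $p=-\kappa_0(T(j)-s)$. Then $\eta_j-\eta_{i_s}=\alpha_j-p-\alpha_{i_s}$. Also $\eta_j-\eta_{i_{s-1}}-\kappa_0=\alpha_j-p-\alpha_{i_{s-1}}$ if $s>0$, and $\eta_j-1=\alpha_j-p$ if $s=0$. So $(j,s)$ is a pass exactly when $p\in\{1,\ldots,\alpha_j\}$ and $s$ of the numbers $\ta_l$ are less than $\ta_j-p$. The last condition says $\ell(j,p)=T(j)-s$. Thus the early passes correspond to the factors of $w_\alpha$ that vanish at $\kappa_0$.

(iii) It suffices to show that every cycle contains a vertex with a late pass. Suppose some cycle does not. Let $i_u$ be its vertex with the largest value of $T$, and follow the cycle repeatedly as $i_u=j_u\to j_{u+1}\to\cdots$. If $u\le s<N$ and $i_s\preceq j_s$, then $i_s\to j_{s+1}$ by \eqref{mono}. Since $T(j_{s+1})\le u$ and $(j_{s+1},s+1)$ is not a pass, we get $s+1<N$ and $i_{s+1}\prec j_{s+1}$. This cannot continue indefinitely.
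\end{proof}

\begin{lemma}\label{basis}
Every function on the paths lies in $P_D(G)$, and $\dim A_D(G)$ is at most the number of regular paths.
\end{lemma}

\begin{proof}
Let $\varphi_T(T')=\prod(T'(j)-s)$, the product being over the early passes $(j,s)$ of $T$. Then $\varphi_T\in P_{d(T)}(G)$ and $\varphi_T(T)\neq0$. Order the paths totally by putting $T'<T$ if $i'_s\prec i_s$ at the first place $s$ where they differ. In that case $(i_s',s)$ is an early pass of $T$, so $\varphi_T(T')=0$. Hence the $\varphi_T$ are a basis of all functions. Now use Lemma \ref{pass}(iii).
\end{proof}

If $\kappa_0$ is not a negative rational number then $w_T(\kappa_0)\neq0$. Also there is no back edge $i\to j$, since it would force $-\kappa_0(T(i)-T(j)+1)\in\N_0$. In this case there is only one path, and $a=q=D=0$.

Now let $\kappa_0=-\frac mn$ with $m,n\in\N$ coprime. The residue of $T(i)$ modulo $n$ does not depend on the path $T$. For $l\in\Z/n\Z$ let $I_l$ be the set of $i\in\{1,\ldots,N\}$ with residue $l$. Two vertices are comparable exactly when they lie in the same $I_l$. Edges lead from $I_l$ to $I_{l+1}$ or from $*$ to $I_0$. Call a pair of this kind a \textit{gap} if it is not an edge.

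\begin{lemma}\label{sort}
If a set $S$ of $pn$ vertices is a union of disjoint cycles, then $q\ge p$.
\end{lemma}

\begin{proof}
The cycles give bijections $S\cap I_l\to S\cap I_{l+1}$ along edges. By \eqref{mono} any inverted pair in such a bijection can be straightened, so the order-preserving bijections also go along edges. They form $p$ disjoint cycles.
\end{proof}

The key step uses a cyclic version of the regular nilpotent Hessenberg varieties. Let $V$ have the basis $\mathbf e_0,\ldots,\mathbf e_{N-1}$, let $V_l=\spn\{\mathbf e_s:s\equiv l\bmod n\}$, and let $Y$ be the product of the complete flag varieties of the $V_l$. A point $F\in Y$ is given by bases $\{f_i:i\in I_l\}$ of the $V_l$, through the subspaces $F_i=\spn\{f_j:j\succeq i\}$. Let $\mathcal V=\bigoplus_l\operatorname{Hom}(V_l,V_{l+1})\oplus V_0$ and
\[
\mathcal H_F=\bigl\{(B,f)\in\mathcal V: Bf_i\in\spn\{f_j:i\to j\}\text{ for all }i,\ f\in\spn\{f_j:*\to j\}\bigr\}.
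\]
By \eqref{mono} this space depends only on $F$. The quotient $\mathcal N=\mathcal V/\mathcal H$ is a vector bundle on $Y$ whose rank is the number of gaps. Put $L=\lfloor N/n\rfloor$. Since $\dim\mathcal V=\sum_l(\dim V_l)^2+L=N+2\dim Y+L$, we have
\begin{equation}\label{rank}
\operatorname{rank}\mathcal N-\dim Y=L-e(G).
\end{equation}

For $u\in\C^L$ define $J_u\mathbf e_s=\mathbf e_{s+1}$ for $s<N-1$ and $J_u\mathbf e_{N-1}=\sum_{p=1}^Lu_p\mathbf e_{N-pn}$. The pair $(J_u,\mathbf e_0)$ gives a section of $\mathcal N$ over $Y\times\C^L$. Let $Z$ be its zero set.

\begin{lemma}\label{support}
If $(F,u)\in Z$ then $u_p=0$ for all $p>q$.
\end{lemma}

\begin{proof}
The characteristic polynomial of $J_u$ is $z^N-\sum_pu_pz^{N-pn}$. If $u_p\ne0$ then the matrix of $J_u$ in the basis $\{f_i\}$ has a nonzero principal minor of size $pn$. This matrix is supported on the edges of $G$, so Lemma \ref{sort} applies.
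\end{proof}

\begin{proposition}\label{key}
For every path $T$ the least $k$ with $\delta_T\in P_k(G)$ is $D(G)$.
\end{proposition}

\begin{proof}
We may assume $\kappa_0=-\frac mn$. By Lemma \ref{basis} it suffices to find numbers $\mu(T)\neq0$ such that $\sum_T\mu(T)\varphi(T)=0$ for all $\varphi\in P_{D-1}(G)$.

Let $\C^*$ act on $\mathbf e_s$ with weight $s$ and on $u_p$ with weight $-pn$. Lower the induced weights on $\operatorname{Hom}(V_l,V_{l+1})$ by $1$. Then our section is equivariant. The fixed points of $Y$ are the flags $F^T$ given by $f_i=\mathbf e_{T(i)}$, where $T$ runs over all bijections with $T(i)\equiv l$ for $i\in I_l$. The ratio of the products of the weights of $\mathcal N$ and of the tangent space at $F^T$ is
\[
\mu(T)=\prod_{\text{gaps }(i,j)}\bigl(T(j)-T(i)-1\bigr)\Big/\prod_{i\prec j}\bigl(T(i)-T(j)\bigr).
\]
This is nonzero exactly when $T$ is a path.

Let $\varphi$ be a homogeneous polynomial of degree $k$. Evaluate it on the equivariant Chern classes of the line bundles $F_i/\sum_{j\succ i}F_j$, which have weights $T(i)$ at $F^T$. Multiply by the Euler class of $\mathcal N$ and integrate over $Y$. By the localization formula \cite{AB} and \eqref{rank} the result is
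\[
\hbar^{\,k+L-e(G)}\sum_T\mu(T)\varphi(T)\in H^*_{\C^*}(\C^L)=\C[\hbar].
\]
Let $\C^q\subset\C^L$ be the subspace where $u_p=0$ for $p>q$. By Lemma \ref{support} the section has no zero over $\C^L\setminus\C^q$, so the Euler class vanishes there. Hence the result maps to zero in $H^*_{\C^*}(\C^L\setminus\C^q)=\C[\hbar]/(\hbar^{L-q})$. If $k<D$ then $k+L-e(G)<L-q$, and the sum must be zero.
\end{proof}

\begin{theorem}\label{pole}
Let $\alpha\in\N_0^N$, $\kappa_0\neq0$ and $G=G(\xi(\alpha)|_{\kappa_0})$. The least $p\ge0$ such that $(\kappa-\kappa_0)^p\zeta_\alpha$ has no pole at $\kappa_0$ is $a(T_\alpha)-q(G)$.
\end{theorem}

\begin{proof}
Let $T=T_\alpha$. By Proposition \ref{model} and Lemma \ref{pass}(ii), $\eps^p\zeta_T\in R[x]$ if and only if $\delta_T\in P_{p+d(T)}(G)$. By Proposition \ref{key} this means $p\ge D-d(T)=a(T)-q$.
\end{proof}

For a regular path $T$, the specialization of $\zeta_T$ is a nonzero multiple of the polynomial \eqref{limit} attached to $\delta_T\in A_D(G)$.

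\section{Existence of singular polynomials}

We first reduce to operators of type $A$, as in \cite[Section 3]{DO}. Let $\beta\in\{0,\ldots,r-1\}^N$ be weakly decreasing. A calculation on monomials gives
\[
x_i\nabla_i\bigl(x^\beta g(y)\bigr)=rx^\beta\Bigl(y_i\D_i+\omega_{\beta_i}+\kappa\sum_{j:\,\beta_j<\beta_i}(i,j)\Bigr)g(y),
\]
where the operators on the right act in the variables $y$. Let $\Omega_i=\sum\{(i,j):j>i,\ \beta_j=\beta_i\}$. Then $x^\beta g(y)$ is singular if and only if
\begin{equation}\label{sing}
(\U_i-\kappa_0\Omega_i)g=(1-\omega_{\beta_i})g,\qquad 1\le i\le N.
\end{equation}

The $\Omega_i$ are the Murphy elements of $S_\beta$. By \cite{Mu} the irreducible $S_\beta$-module labeled by $\lambda$ has a basis indexed by the tableaux $t$, on which $\Omega_{t(b)}$ has the eigenvalue $\ct(b)$. These eigenvalues determine $\lambda$ and $t$. The vector for $t$ is fixed by $s_i$ if $i,i+1$ lie in one row, and changes sign if they lie in one column. So the multiplicity of $\lambda$ among the singular polynomials is the dimension of the space $\operatorname{Sing}(\lambda,t)$ of solutions of \eqref{sing} with these Murphy eigenvalues, for any one $t$.

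Let $G=G(\lambda)$. For a row edge $h$, restriction of functions gives a map $\res_h:A(G)\to A(G-h)$. For a column pair $v$ from $b'$ to $b$, multiply a function by $T(b)-T(b')-1$ and extend it by zero to the paths that use $v$. The linear factor vanishes on those paths, so this gives a map $\ext_v:A(G)\to A(G+v)$ of degree $1$. Put
\[
S(\lambda)=\{\varphi\in A(G):z_b\varphi=0,\ \res_h\varphi=0,\ \ext_v\varphi=0\text{ for all }b,h,v\}.
\]
Write $g_{\varphi,t}$ for the polynomial \eqref{limit} formed with the vector \eqref{eta}.

\begin{theorem}\label{all}
For all $r$, $\omega$, $\kappa_0\ne0$, $\lambda$ and $t$, the map $\varphi\mapsto g_{\varphi,t}$ is an isomorphism of $S(\lambda)$ onto $\operatorname{Sing}(\lambda,t)$.
\end{theorem}

\begin{proof}
Suppose $\beta_i=\beta_{i+1}$. Let $t(b')=i$, $t(b)=i+1$ and $\Delta=\eta_i-\eta_{i+1}$. Interchanging the two numbers affects only the ties between $b$ and $b'$. As a graph on the nodes, $G(s_i\eta)$ therefore has the same order as $G$, and it equals
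\begin{itemize}
\item $G-h$, if $h=(b\to b')$ is a row edge; here $\Delta=\kappa_0$;
\item $G+v$, if $v=(b',b)$ is a column pair; here $\Delta=-\kappa_0$;
\item $G$ otherwise; here $s_it$ is a tableau and $\Delta\neq0,\pm\kappa_0$.
\end{itemize}
Each $h$ and each $v$ arises for some $t$ and $i$. In particular Section 3 applies to $G-h$ and $G+v$.

Let $\sigma_i=(\U_i-\U_{i+1})s_i-\kappa=\kappa-s_i(\U_i-\U_{i+1})$. By Lemma \ref{hat},
\[
\widehat{\sigma_if}(\alpha)=\bigl(\xi_i(\alpha)-\xi_{i+1}(\alpha)-\kappa\bigr)\widehat f(s_i\alpha).
\]
On a path $T$ of $G(s_i\eta)$ the first factor is $-\Delta-\kappa_0+\eps(T(b)-T(b')-1)$. It vanishes if $\alpha_i=\alpha_{i+1}$; otherwise $s_i\alpha$ corresponds to the same path in $G$. Suppose that all $z_b$ annihilate $\varphi$. Then $g=g_{\varphi,t}$ is a joint eigenvector of the $\U_j$, and $\sigma_ig=(\kappa_0-\Delta s_i)g$. In the three cases we obtain respectively
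\begin{equation}\label{three}
\begin{gathered}
s_ig=g\iff\res_h\varphi=0,\qquad s_ig=-g\iff\ext_v\varphi=0,\\
(\kappa_0-\Delta s_i)g=-(\Delta+\kappa_0)\,g_{\varphi,s_it}.
\end{gathered}
\end{equation}

Let $\varphi\in S(\lambda)$. By \eqref{three} the span of the $g_{\varphi,t}$, over all $t$, is $S_\beta$-stable. If $i$ is the largest index with a given value of $\beta_i$, then $\Omega_i=0$ and $i$ labels a node of content $0$ in every $t$. So \eqref{sing} holds on the span for this $i$. It follows for the other indices from
\[
\U_i-\kappa\Omega_i=s_i(\U_{i+1}-\kappa\Omega_{i+1})s_i\qquad(\beta_i=\beta_{i+1}).
\]
Comparing \eqref{sing} with \eqref{eta} gives the Murphy eigenvalues, so $g_{\varphi,t}\in\operatorname{Sing}(\lambda,t)$.

Conversely let $g\in\operatorname{Sing}(\lambda,t)$. Then $\U_ig=\eta_ig$, so by Proposition \ref{model} $g=g_{\varphi,t}$ for a unique $\varphi$, which is annihilated by all $z_b$. Any two tableaux are linked by interchanges of the third kind. By \eqref{three} each $g_{\varphi,t'}$ lies in the $S_\beta$-span of $g$, and hence in $\operatorname{Sing}(\lambda,t')$. The first two statements of \eqref{three} now give $\varphi\in S(\lambda)$.
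\end{proof}

\begin{theorem}\label{jack}
Let $\alpha\in\N_0^N$, let $\beta\in\{0,\ldots,r-1\}^N$ be weakly decreasing, and let $\kappa_0\neq0$. The polynomial $x^\beta\zeta_\alpha(y)$ has no pole at $\kappa_0$ and is singular there if and only if $\xi(\alpha)|_{\kappa_0}$ is the vector \eqref{eta} for some $\lambda$ and $t$ belonging to $\beta$, and $G=G(\lambda)$ satisfies
\begin{enumerate}
\item[(i)] $a(T_\alpha)=q(G)$;
\item[(ii)] $q(G+v)>q(G)$ for every column pair $v$;
\item[(iii)] $q(G-h)=q(G)$ for every row edge $h$ not on $T_\alpha$.
\end{enumerate}
It then generates an irreducible module of isotype $\lambda$.
\end{theorem}

\begin{proof}
If the polynomial is singular then by \eqref{sing} $\zeta_\alpha$ is a joint eigenvector of the $\Omega_i$. This produces $\lambda$ and $t$, and proves the last claim. By Theorem \ref{pole}, (i) is equivalent to the absence of a pole. Assume (i) and let $T=T_\alpha$. We must decide whether $\delta_T\in A_D(G)$ lies in $S(\lambda)$. It is annihilated by the $z_b$ because $A_{D+1}(G)=0$.

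Its image under $\ext_v$ is a nonzero multiple of the class of $\delta_T$ in $A_{D+1}(G+v)$. By Proposition \ref{key} this is zero exactly when $D(G+v)\le D$. Since $e(G+v)=e(G)+1$, this is (ii).

Its image under $\res_h$ is zero if $h$ lies on $T$. Otherwise it is the class of $\delta_T$ in $A_D(G-h)$, which is zero exactly when $D(G-h)<D$. Since $e(G-h)=e(G)-1$, this is (iii).
\end{proof}

The main theorem of \cite{D1} is a special case.

\begin{corollary}[Dunkl]\label{typeA}
Let $r=1$, $\kappa_0=-\frac mn$ and $\lambda=(dn-1,(n-1)^j,\rho)$ with $1\le\rho\le n-1$. Then $\zeta_\alpha$ is singular of isotype $\lambda$ for
\[
\alpha=\bigl((m(d+j))^\rho,(m(d+j-1))^{n-1},\ldots,(md)^{n-1},0^{dn-1}\bigr).
\]
\end{corollary}

\begin{proof}
The path $T=T_\alpha$ reads $\lambda$ row by row. A back edge $b\to b'$, or a pair $b\prec b'$ with $T(b')<T(b)$, requires $\ct(b')\le\ct(b)+1-n$ with $b'$ in the row of $b$ or an earlier row. This forces both nodes into the first row. There the back edges span the distances $pn-1$ and the pairs span the distances $pn$, for $1\le p\le d-1$. Each $p$ contributes $1$, so $a(T)=d-1$. The first row contains $d-1$ disjoint cycles, so (i) holds.

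A column pair closes a segment of $T$ into a cycle. This cycle either avoids the first row or has length $dn$. Using Lemma \ref{sort} in the second case we get $q(G+v)\ge d$, which is (ii). All row edges lie on $T$.
\end{proof}

\section{Associated $W$-modules}

We turn to the isotypes that occur. Call a path of $G(\lambda)$ \textit{row-increasing} if no row edge is a back edge. The following necessary condition is proved by the method of \cite[Section 2]{D2}; compare \cite{GGJL}.

\begin{lemma}\label{standard}
If $S(\lambda)\neq0$ then $G(\lambda)$ has a path which increases along all rows and down all columns.
\end{lemma}

\begin{proof}
Let $0\ne\varphi\in S(\lambda)$, and let $x^\alpha$ be $\vartriangleright$-maximal among the monomials that appear in the polynomials $g_{\varphi,t}$. Their span is $S_\beta$-stable, so $\beta_i=\beta_{i+1}$ implies $\alpha_i\ge\alpha_{i+1}$, and hence $T_\alpha(i)>T_\alpha(i+1)$. If $x^\alpha$ appears in $g_{\varphi,t}$ then by triangularity $\xi(\alpha)|_{\kappa_0}$ is the vector \eqref{eta} for $t$. So $T_\alpha$ is the required path.
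\end{proof}

For the converse let $\kappa_0=-\frac mn$, suppose $G$ has a path, and put $X=\{F\in Y:(F,0)\in Z\}$. As for ordinary Hessenberg varieties \cite{Ty}, we intersect $X$ with Schubert cells. Let $\Gamma$ be the group of automorphisms $\gamma$ of $V$ that preserve each $V_l$ and satisfy $\gamma\mathbf e_s\in\mathbf e_s+\spn\{\mathbf e_{s'}:s'>s\}$. The Schubert cells are the orbits $\Gamma F^T$. Put $C_T=X\cap\Gamma F^T$.

\begin{lemma}\label{cells}
(i) $C_T$ is empty unless $T$ is a path, and then it is smooth and irreducible of dimension $d(T)$.

(ii) The irreducible components of $X$ are the closures $\overline{C_T}$ with $T$ regular.

(iii) Integration over these components gives a basis of the dual of $A_D(G)$.

(iv) Let $X_h\subset X$ be the variety defined by $G-h$, for a row edge $h$. For a path $T$ we have $C_T\subset X_h$ if and only if $h$ is a back edge of $T$.
\end{lemma}

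\begin{proof}
Consider the affine space of pairs $(B,f)\in\mathcal V$ with
\[
B\mathbf e_s\in J_0\mathbf e_s+\spn\{\mathbf e_{s'}:s'>s+1\},\qquad f\in\mathbf e_0+\spn\{\mathbf e_{s'}:s'>0\}.
\]
The map $\gamma\mapsto(\gamma^{-1}J_0\gamma,\gamma^{-1}\mathbf e_0)$ is an isomorphism of $\Gamma$ onto this space; its inverse is given by $\gamma^{-1}\mathbf e_s=B^sf$. We have $\gamma F^T\in X$ exactly when $(B,f)\in\mathcal H_{F^T}$. This requires $T$ to be a path, and then leaves one free coordinate for each edge $i\to j$ with $T(j)>T(i)+1$. The stabilizer of $F^T$ has dimension $\#\{i\prec j:T(j)>T(i)\}$. So (i) follows from \eqref{dT}. The entry of $B$ at $h$ vanishes identically just when $h$ is a back edge, which gives (iv).

By \eqref{rank} every component of $Z$ has dimension at least $e(G)$. By Lemma \ref{support}, $X$ is cut out of $Z$ by the $q$ equations $u_1=\cdots=u_q=0$. So every component of $X$ has dimension at least $D$. Since $d(T)\le D$, (ii) follows.

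Apply localization, as in Proposition \ref{key}, to the equivariant class of a component $\overline{C_T}$ in $Y$. The integral of a homogeneous $\varphi$ of degree $k$ has the form $\hbar^{k-D}\sum_{T'}\mu_T(T')\varphi(T')$. So the functional $\mu_T$ annihilates $P_{D-1}(G)$. It is supported on the fixed points in $\overline{C_T}$, and $\mu_T(T)\ne0$ because $F^T$ is a smooth point. Thus the $\mu_T$ are triangular for the closure order of the Schubert cells, and are independent. Lemma \ref{basis} gives (iii).
\end{proof}

\begin{theorem}\label{sat}
Let $\kappa_0\neq0$ and let $\lambda$ be saturated. There are singular polynomials of isotype $\lambda$ if and only if $G(\lambda)$ has a row-increasing path. The multiplicity of $\lambda$ is at least the number of regular row-increasing paths.
\end{theorem}

\begin{proof}
Necessity is Lemma \ref{standard}. Suppose $T$ is a row-increasing path. If $\kappa_0$ is not a negative rational number then $T$ is the only path, $a(T)=q=0$, and Theorem \ref{jack} applies.

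Let $\kappa_0=-\frac mn$. Saturation gives $D(G+v)\le D$, so all $z_b$ and $\ext_v$ vanish on $A_D(G)$. Apply Lemma \ref{cells}(iii) to $G-h$. It shows that $\varphi\in A_D(G)$ satisfies $\res_h\varphi=0$ exactly when its integral vanishes on each $D$-dimensional component of $X_h$. These are the components of $X$ contained in $X_h$. By (iii) and (iv), the dimension of $S(\lambda)\cap A_D(G)$ is therefore the number of regular row-increasing paths.

It remains to show that this number is positive. By (i) and (iv) some point of $C_T$ lies in no $X_h$. Let $\overline{C_{T'}}$ be a component of $X$ through that point. Then $T'$ is regular by (ii) and row-increasing by (iv).
\end{proof}

When the $\omega_c$ are far apart the linear system can be solved completely. Here we use the type $A$ classification stated in the introduction (\cite{D2}, and \cite{DJO} for the values with no nonconstant singular polynomials).

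\begin{theorem}\label{sep}
Let $\kappa_0=-\frac mn$ with $m,n\in\N$ coprime. Suppose that for $c\ne c'$ the number $n(\omega_c-\omega_{c'})$ is not an integer of absolute value at most $Nm$. Then $\lambda$ occurs if and only if, for every nonempty $\lambda^c$, the partition $\lambda^c$ is admissible, $\omega_c$ is rational, and
\[
M_c:=\frac mnK_c-\omega_c\in\N_0,\qquad\text{where }K_c=\sum\{|\lambda^{c'}|:\lambda^{c'}\neq\emptyset,\ \omega_{c'}>\omega_c\}.
\]
In that case $\lambda$ occurs once, and the module is generated by a polynomial $x^\beta\zeta_\alpha(y)$. The path $T_\alpha$ reads the components row by row, in order of decreasing $\omega_c$.
\end{theorem}

\begin{proof}
Consider only nonempty components. We may assume $n\omega_c\in\Z$ for each of them, since otherwise there is no path and the stated condition fails. For $b\in\lambda^c$ and $b'\in\lambda^{c'}$ with $c\ne c'$, the number $\omega_c-\omega_{c'}+\kappa_0(\ct(b')-\ct(b)-1)$ has the sign of $\omega_c-\omega_{c'}$. So $b\to b'$ exactly when this number is an integer and $\omega_c>\omega_{c'}$. Every path therefore traverses the components in order of decreasing $\omega_c$. If $\lambda$ occurs, the path of Lemma \ref{standard} has the value $K_c$ at the first node of $\lambda^c$. The corresponding entry of $\alpha$ is $M_c$, so $M_c\in\N_0$.

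Now assume all $M_c\in\N_0$. Let $G_c$ be the graph on the nodes of $\lambda^c$ defined by \eqref{eta} with $-M_c$ in place of $\omega_c$. The paths of $G$ are exactly the concatenations of paths of the $G_c$, and similarly for $G-h$ and $G+v$. Hence $A(G)=\bigotimes_cA(G_c)$, and each equation defining $S(\lambda)$ involves one factor. So $S(\lambda)=\bigotimes_cS_c$, where $S_c$ is the solution space for $G_c$.

The proof of Theorem \ref{all} used only \eqref{sing}. Thus $S_c$ is the multiplicity space of $\lambda^c$ among the polynomials $g$ in $|\lambda^c|$ variables with $y_i\D_ig=M_cg$ for all $i$. If $M_c>0$ such a $g$ is divisible by $\prod_iy_i$, and division by this product lowers $M_c$ by $1$. So these $g$ are the products of $\prod_iy_i^{M_c}$ with singular polynomials of type $A$. Hence $S_c=0$ unless $\lambda^c$ is admissible. In that case $S_c$ is spanned by the class of the indicator function of the row-by-row path, which is regular (Corollary \ref{typeA}; for one row the polynomial is a monomial). Finally $a$ and $q$ are additive over the components, so the concatenated path is regular.
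\end{proof}

\section{Conclusion}

Theorem \ref{sat} takes a simple form when each $\lambda^c$ has at most one row. List the nodes as $b_0,\ldots,b_{N-1}$, keeping each row in its order from left to right. For $b_s\in\lambda^c$ put $k_s=-\omega_c-\kappa_0(s-\ct(b_s))$. Then $\lambda$ occurs if and only if, for some such list, all $k_s$ lie in $\N_0$ and the numbers $c+rk_s$ weakly increase with $s$. In type $B_N$, Theorem \ref{sep} settles every isotype for each negative rational $\kappa_0$ and all but finitely many $\kappa_1$.

One might hope that the type $A$ picture of \cite{D1} and \cite{D2} holds for all parameters, so that each isotype occurs at most once and is generated by a Jack polynomial. Both parts of this statement are false.

First take $B_4$ with $\kappa_0=\kappa_1=-\frac12$, so $\omega_1=0$. For $g=(y_3-y_4)(y_1y_2-y_3y_4)$ one computes $\D_3g=0$ and
\[
2y_1\D_1g=y_1(y_3-y_4)(y_1+y_2-y_3-y_4)=\bigl((1,3)+(1,4)\bigr)g.
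\]
By symmetry it follows that
\[
x_1x_2\,(x_3^2-x_4^2)\,(x_1^2x_2^2-x_3^2x_4^2)
\]
is singular, of isotype $\lambda=((1,1),(2))$. The graph $G(\lambda)$ already has two disjoint cycles of length $2$, so $\lambda$ is not saturated. By Theorem \ref{jack} no $x^\beta\zeta_\alpha(y)$ is singular of this isotype.

Next take $\kappa_0=-\frac12$, $N=2k$ and $r=2k+1$. Let $\omega_c=0$ for even $c$ and $\omega_c=-\frac12$ for odd $c$, and let $\lambda=(\emptyset,(1),\ldots,(1))$. There are no row edges or column pairs. The variety $X$ consists of the pairs of flags for which the map $J_0:V_1\to V_0$, of rank $k-1$, is triangular. It is the union of the $k$ closed sets on which a given diagonal entry vanishes. Each of these has a point outside the others, so $X$ has at least $k$ components. By Lemma \ref{cells} and Theorem \ref{sat} the multiplicity of $\lambda$ is at least $k$.

Theorem \ref{all} determines every multiplicity, but on the hyperplanes excluded in Theorem \ref{sep} we have no closed formula for $\dim S(\lambda)$. There we also have no combinatorial test for the occurrence of an unsaturated isotype. Both questions remain open, even in type $B_N$.

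\end{document}
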